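\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dx}{\,{\mathrm d}x}
\newcommand{\re}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}

\title[Two sharp bounds involving the torsion function]{A short proof of two sharp
bounds involving the maximum of the torsion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrot, Lucardesi and Philippin showed by homogenization that, in dimension $d\geq 2$,
the ratio $T(\Om)/(M(\Om)|\Om|)$ between the mean and the maximum of the torsion
function has supremum $1$. We deduce their theorem from one application of the maximum
principle, on a sublevel set of an explicit function. The resulting domains are smooth
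and connected. They also show that the infimum of $M(\Om)\lambda_1(\Om)$ is $1$ and
that P\'olya's inequality is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The torsion function of a bounded open set $\Om\subset\re^d$ vanishes on the boundary
and has Laplacian $-1$, yet it can be almost constant on almost all of $\Om$. To
quantify this, let $T(\Om)$ be its integral, $M(\Om)$ its maximum and $\lambda_1(\Om)$
the first Dirichlet eigenvalue, and consider
\begin{equation}\label{def-FG}
F(\Om):=\frac{T(\Om)}{M(\Om)|\Om|}\,,\qquad G(\Om):=M(\Om)\lambda_1(\Om)\,.
\end{equation}
A.~Henrot, I.~Lucardesi and G.~Philippin \cite[Theorem 2.1 and \S 3.3]{HLP} proved that
the elementary bounds $F\leq 1$ and $G\geq 1$ cannot be improved when $d\geq 2$.

Their proof for $F$ has three stages: the homogenization theorem of Cioranescu and
Murat \cite{CM}, which produces the equation $-\Delta u+au=1$; a separate argument for
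the convergence of the $L^\infty$ norms; and the limit $a\to+\infty$. Briani and Bucur
\cite[\S 2]{BB} follow the same scheme for the $p$-Laplacian with $1<p\leq d$. A second
route, pointed out in \cite{BBK}, combines two results on perforated cubes: the
sharpness of P\'olya's inequality $T\lambda_1\leq|\Om|$ \cite{BFNT} and the sharpness of
$G\geq 1$ \cite{vdB}. It rests on heat kernel and eigenvalue estimates for a mixed
problem in the periodicity cell.

In these proofs the holes are chosen first, and the work lies in estimating the unknown
torsion function. Here we choose a function first and let it determine the holes. We
write down $f_n\geq 0$ with small mean and almost constant Laplacian. On a sublevel set
$\{f_n<t\}$, the torsion function is then almost proportional to $t-f_n$. No limit
equation, compactness argument, $L^1$--$L^\infty$ estimate or spectral estimate is
needed.

The ingredients are classical, and only their use for this theorem appears to be new.
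Reading a cross-section off the level sets of an explicit function goes back to
Saint-Venant; see \cite{DG} for a recent instance. The function $g$ below is, up to
normalization, the Green function of the square torus, in its well-known expression
through a theta function (see e.g.\ \cite{LW}). Green functions of this kind are
standard in the asymptotic analysis of small traps \cite{KTW}. The profile $1-g/n$ is
akin to the oscillating test functions of \cite{CM}, and a periodic majorant for the
torsion function is already used in \cite{vdB}.

Section \ref{secF} contains the proof that $\sup F=1$. In Section \ref{secG} we obtain
$\inf G=1$ and the sharpness of P\'olya's inequality as consequences. The other results
of \cite{HLP}, such as those on convex sets, are not discussed.

\subsection{Notations}
A \emph{domain} is a nonempty connected open set, \emph{smooth} means $C^\infty$, and
$|\cdot|$ applied to a set is the Lebesgue measure. We write $Q:=(-1,1)^d$ and identify
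$\re^2$ with $\mathbb C$. As in the construction of \cite{HLP}, we assume $d\geq 2$
throughout. This is necessary, since $F=2/3$ on every interval.

\subsection{First properties}
For a nonempty bounded open set $\Om$, the torsion function $u\geq 0$ is the solution
in $H^1_0(\Om)$ of $-\Delta u=1$, and
$$
T(\Om):=\int_\Om u\dx=\int_\Om|\nabla u|^2\dx\,,\qquad M(\Om):=\|u\|_{L^\infty(\Om)}\,.
$$
Clearly $F(\Om)\leq 1$. We also recall the inequalities
\begin{equation}\label{easy}
G(\Om)\geq 1\,,\qquad F(\Om)\,G(\Om)=\frac{T(\Om)\lambda_1(\Om)}{|\Om|}\leq 1\,,
\end{equation}
which will be used only in Section \ref{secG}. For the first, a first eigenfunction
$\varphi\geq0$ satisfies
$$
\int_\Om\varphi\dx=\int_\Om\nabla u\cdot\nabla\varphi\dx
=\lambda_1(\Om)\int_\Om u\varphi\dx\leq G(\Om)\int_\Om\varphi\dx\,.
$$
The second is P\'olya's inequality \cite{PS}. Testing the Rayleigh quotient with $u$ and
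applying the Cauchy--Schwarz inequality gives
$\lambda_1(\Om)\leq T(\Om)/\|u\|_{L^2(\Om)}^2\leq|\Om|/T(\Om)$.

\section{The upper bound for the functional $F$}\label{secF}

We prove \cite[Theorem 2.1]{HLP} in the following form.

\begin{theorem}\label{thmF}
For every $d\geq 2$ there exist smooth bounded domains $\Om_n\subset\re^d$ such that
$F(\Om_n)\to 1$.
\end{theorem}

The construction is based on one function of two variables.

\begin{lemma}\label{lemg}
There is a continuous function $g:\re^2\to[0,+\infty]$ which is $\Z^2$-periodic, has
finite mean $\gamma$, and is smooth with $\Delta g=2\pi$ on the open set
$\{g<+\infty\}$.
\end{lemma}

\begin{proof}
The theta function $\theta(z):=\sum_{k\in\Z}e^{-\pi k^2+2\pi ikz}$ is entire and
$\theta(0)>0$. Completing the square, we get
$$
h(x,y):=e^{-\pi y^2}|\theta(x+iy)|
=\Big|\sum_{k\in\Z}e^{-\pi(y+k)^2}e^{2\pi ikx}\Big|\,.
$$
The right-hand side is $1$-periodic in $x$ and, by a shift of the index $k$, in $y$.
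Hence $h$ has a maximum $m>0$, and
$$
g:=\log\frac mh=\log m+\pi y^2-\log|\theta(x+iy)|
$$
is periodic and continuous, with values in $[0,+\infty]$. Away from the zeros of
$\theta$, the function $\log|\theta|$ is harmonic, so $\Delta g=2\pi$. The zeros are
isolated and of finite order, so the singularities of $g$ are logarithmic, hence
integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
For an integer $n>2d+\gamma$, define $f_n:\re^d\to[0,+\infty]$ by
\begin{equation}\label{def-f}
f_n(x):=x_1^{2n}+\dots+x_d^{2n}+\frac1n\,g(n^2x_1,n^2x_2)\,.
\end{equation}
Since $g\geq 0$, the set $\{f_n<1\}$ lies in $Q$. On this set $f_n$ is smooth and
\begin{equation}\label{lap}
A:=2\pi n^3\leq\Delta f_n\leq 2\pi n^3+4dn^2=:B\,.
\end{equation}
By Sard's theorem we can pick a regular value $t\in(1-1/n,1)$ of $f_n$. Then
$U:=\{f_n<t\}$ is a smooth bounded open set, and $w:=t-f_n$ satisfies $0<w\leq 1$ in $U$
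and $w=0$ on $\partial U$. As $w\leq 0$ in $Q\setminus U$ and $g$ is periodic,
\begin{equation}\label{mean}
\frac1{|Q|}\int_U w\dx\geq\frac1{|Q|}\int_Q w\dx=t-\frac d{2n+1}-\frac\gamma n
\geq 1-\frac{d+\gamma}n=:c>0\,.
\end{equation}
Thus $U$ is nonempty and $\int_Uw\dx\geq c|U|$. Consequently, some connected component
$\Om_n$ of $U$ satisfies $\int_{\Om_n}w\dx\geq c|\Om_n|$.

Let $u$ be the torsion function of $\Om_n$. By \eqref{lap}, both $Bu-w$ and $w-Au$ are
superharmonic in $\Om_n$, and they vanish on $\partial\Om_n$. The maximum principle gives
\begin{equation}\label{comp}
\frac wB\leq u\leq\frac wA\qquad\hbox{in }\Om_n\,.
\end{equation}
Hence $T(\Om_n)\geq c|\Om_n|/B$ and $M(\Om_n)\leq 1/A$. Since $A/B\geq 1-d/n$, we
conclude that
\begin{equation}\label{rate}
1\geq F(\Om_n)\geq c\,\frac AB\geq 1-\frac{2d+\gamma}n\,.
\end{equation}
Letting $n\to+\infty$ completes the proof.
\end{proof}

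\begin{remark}
The polynomial in \eqref{def-f} rounds off the cube $Q$. The singularities of $g$ remove
from it a periodic array of tiny holes when $d=2$, and of thin tubes when $d\geq 3$. This
is why a single planar function serves in every dimension.
\end{remark}

\begin{remark}
As in \cite{HLP}, one may start from a prescribed set and remove an arbitrarily small
fraction of its volume. Let $D$ be any nonempty bounded open set and let
$0<\epsilon<1$. Take $\eta\in C_c^\infty(D)$ with $0\leq\eta\leq 1$ and
$\int_D\eta\dx>(1-\epsilon)|D|$, and replace \eqref{def-f} by
$$
f_n(x):=1-\eta(x)+\frac1n\,g(nx_1,nx_2)\,.
$$
Now $\{f_n<1\}\subset D$, and \eqref{lap} holds with $A:=2\pi n-\|\Delta\eta\|_\infty$
and $B:=2\pi n+\|\Delta\eta\|_\infty$. By periodicity, the last term of $f_n$ has
integral $O(1/n)$ over $D$. So, for large $n$ and a regular value $t\in(1-1/n,1)$, the
computation \eqref{mean} gives $\int_Uw\dx\geq(1-\epsilon)|D|$. Using $w\leq 1$ and
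applying \eqref{comp} on the whole smooth open set $U\subset D$, we find
$$
|U|\geq(1-\epsilon)|D|\,,\qquad F(U)\geq(1-\epsilon)\frac AB\,,
$$
where $A/B\to1$ as $n\to+\infty$.
\end{remark}

\section{The lower bound for the functional $G$}\label{secG}

No further construction is required for $G$. The first limit below is the result of
\cite[\S 3.3]{HLP} and \cite[Theorem 1]{vdB}, and the second is that of
\cite[Theorem 1.2]{BFNT}.

\begin{theorem}
The domains $\Om_n$ of Theorem \ref{thmF} satisfy
$$
G(\Om_n)\to 1\,,\qquad\frac{T(\Om_n)\lambda_1(\Om_n)}{|\Om_n|}\to 1\,.
$$
In particular, both inequalities in \eqref{easy} are sharp among smooth bounded domains
of $\re^d$, for every $d\geq2$.
\end{theorem}

\begin{proof}
By \eqref{easy}, we have $1\leq G\leq 1/F$ and $F\leq FG\leq 1$. It remains to apply
Theorem \ref{thmF}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{vdB}{\sc M.~van den Berg}: Spectral bounds for the torsion function,
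{\it Integr. Equ. Oper. Theory} {\bf 88}, 387--400 (2017); arXiv:1701.02172

\bibitem{BBK}{\sc M.~van den Berg, D.~Bucur, T.~Kappeler}: On efficiency and
localisation for the torsion function, {\it Potential Anal.} {\bf 57}, 571--600 (2022);
arXiv:2005.06366

\bibitem{BFNT}{\sc M.~van den Berg, V.~Ferone, C.~Nitsch, C.~Trombetti}: On P\'olya's
inequality for torsional rigidity and first Dirichlet eigenvalue,
{\it Integr. Equ. Oper. Theory} {\bf 86}, 579--600 (2016)

\bibitem{BB}{\sc L.~Briani, D.~Bucur}: Mean-to-max ratio of the torsion function and
honeycomb structures, {\it Calc. Var. Partial Differential Equations} {\bf 62},
article 198 (2023)

\bibitem{CM}{\sc D.~Cioranescu, F.~Murat}: A strange term coming from nowhere. Topics in
the mathematical modelling of composite materials, Progr. Nonlinear Differential
Equations Appl. {\bf 31}, pp. 45--93. Birkh\"auser, Boston (1997)

\bibitem{DG}{\sc F.~De Regibus, M.~Grossi}: On the number of critical points of stable
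solutions in bounded strip-like domains, arXiv:2101.12652 (2021)

\bibitem{HLP}{\sc A.~Henrot, I.~Lucardesi, G.~Philippin}: On two functionals involving
the maximum of the torsion function, {\it ESAIM Control Optim. Calc. Var.} {\bf 24},
no. 4, 1585--1604 (2018). Numbering refers to the preprint arXiv:1702.01258

\bibitem{KTW}{\sc T.~Kolokolnikov, M.S.~Titcombe, M.J.~Ward}: Optimizing the fundamental
Neumann eigenvalue for the Laplacian in a domain with small traps,
{\it European J. Appl. Math.} {\bf 16}, 161--200 (2005)

\bibitem{LW}{\sc C.-S.~Lin, C.-L.~Wang}: Elliptic functions, Green functions and the mean
field equations on tori, {\it Ann. of Math.} {\bf 172}, 911--954 (2010)

\bibitem{PS}{\sc G.~P\'olya, G.~Szeg\H{o}}: Isoperimetric inequalities in mathematical
physics. Annals of Mathematics Studies {\bf 27}. Princeton University Press, Princeton
(1951)

\end{thebibliography}

\end{document}
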